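# Near-Optimal Pooled Testing in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner with a budget of pooled tests wants to maximize the expected utility of the individuals who appear in a negative pool. Only constant-factor approximations were known for this problem, and when pools overlap, even evaluating an allocation is #P-hard. We give a deterministic algorithm that achieves a $1-\varepsilon$ fraction of optimal welfare for every population, budget and pool-size bound, with or without overlap. Its running time is $2^{\mathrm{poly}(1/\varepsilon)}$ times a fixed polynomial. Under the Exponential Time Hypothesis, this is optimal up to the degree of the polynomials. Once the budget exceeds a polynomial in $1/\varepsilon$, the algorithm is fully polynomial. It also handles menus of tests that differ in price, pool size and specificity. The main tool is a construction that nearly attains, for an arbitrary population, the bound obtained by treating overlapping tests as independent. The same construction designs conservative two-stage testing procedures for arbitrary infection probabilities using at most $(1+\varepsilon)\mathrm{OPT}+\mathrm{poly}(\log n,1/\varepsilon)$ tests in expectation.

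## 1 Introduction

A negative pooled test clears everyone in the pool. When tests are scarce, the composition of the pools therefore determines who can return to work or study. Finster et al. (2022) formalize this decision for individuals who differ both in infection risk and in the utility of being cleared. The planner fixes all pools in advance, subject to a budget and a bound $G$ on pool size, and maximizes expected welfare.

They show that the problem is NP-hard and has no FPTAS unless $\mathrm P=\mathrm{NP}$. Their greedy algorithm achieves about $1/5$ of the optimal non-overlapping welfare in polynomial time. With an additional factor $2^G$ in the running time, it achieves about $1/(e+1)$ of the optimal overlapping welfare. They also report finding no method that reliably computes near-optimal overlapping allocations. This leaves open whether computational limits force the planner to give up a constant fraction of welfare.

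This paper shows that they do not. The main obstacle is correlation: tests that share members tend to be positive together, so welfare does not decompose across pools. However, this correlation can only reduce welfare, and we show that it can almost be removed by rearranging similar individuals among similar pools. A planner with a large budget can optimize as if tests were independent, and then construct an allocation that delivers the predicted welfare.

### 1.1 Contributions

First, we prove that the *product bound*, which treats an individual's tests as independent, can be optimized and nearly attained in deterministic polynomial time (Theorem 1). The number of additional tests this requires does not depend on the population, the budget or the pool-size bound.

Second, we settle the approximability of welfare-maximizing pooled testing. We give an efficient polynomial-time approximation scheme (EPTAS) for both the overlapping and the non-overlapping problem (Theorem 2). The budget and the pool-size bound are part of the input and are respected exactly. For large budgets the scheme is fully polynomial (Theorem 3), so a single polynomial-time algorithm achieves a $1-O(B^{-c})$ fraction of optimal welfare with $B$ tests, for an absolute constant $c>0$.

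Third, we prove these results in a richer model, with individual limits on overlap and a menu of tests that differ in price, pool size and specificity. Finster et al. leave both heterogeneous tests and imperfect specificity open.

### 1.2 Application

In *conservative two-stage testing*, a first stage of pooled tests is followed by an individual test for everyone not yet cleared. The goal is to minimize the expected total number of tests. The procedure of Dorfman (1943) is the case of disjoint pools. We give an asymptotic FPTAS against all first-stage designs, for arbitrary independent infection probabilities (Theorem 5).

### 1.3 A motivating example

**Example 1.** Take nine individuals with utility $1$ and health probability $0.9$, and six tests of size three. Arrange the individuals in a $3\times3$ array and test each column twice. A given test of a healthy individual is positive with probability $0.19$. If her two tests were independent, she would remain uncleared with probability $0.19^2$, and welfare would be about $7.81$. In fact the repetition is useless, and welfare is about $6.56$.

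Now shift row $r$ cyclically by $r$ positions before forming the second set of columns. Every pool has the same risk profile as before, but no two individuals meet twice. The predicted welfare is attained exactly.

Our construction carries this idea over to populations in which no two individuals need be alike and pools may be so large that repeated meetings are unavoidable.

### 1.4 Related work

The closest work is Finster et al. (2022). Lock et al. (2026) study the adaptive version and show that adaptivity gains at most a factor of two over overlapping allocations. Approximation schemes were known for a single test (Goldberg and Rudolf, 2020) and for the related problem of partitioning all items into a constant number of groups of unbounded size (Nithyanand et al., 2014).

For two-stage testing with disjoint pools and unequal risks, optimal designs can be computed exactly (Hwang, 1975; Aprahamian et al., 2019). For equal risks, overlapping designs were studied by Berger and Levenshtein (2002), Mézard and Toninelli (2011), Broder and Kumar (2020) and Aldridge (2020). This literature gives sharp asymptotics at vanishing prevalence and close bounds at constant prevalence. It is the source of two ideas used here: bounding clearance probabilities by a correlation inequality, and superimposing several random partitions.

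Our configuration linear program follows Karmarkar and Karp (1982), and its treatment of low-risk individuals follows the "windows" of Epstein and Levin (2010). For small budgets we guess the valuable individuals and round a vertex of a linear program, as in knapsack algorithms (Frieze and Clarke, 1984; Doron-Arad et al., 2023). Lemma 5 is a variant of the split-stability lemma of Finster et al. The new ingredients are the control of correlation for arbitrary populations (Lemmas 3 and 4) and two structural reductions (Lemmas 2 and 6).

### 1.5 Organization

Section 2 describes the model. Section 3 shows how to attain the product bound, Section 4 develops the approximation scheme, and Section 5 treats two-stage testing. Section 6 concludes. Full proofs are in the Appendix.

## 2 Model

Individual $i\in[n]$ is healthy with probability $q_i\in(0,1]$, independently of the others. She has a utility $u_i\ge0$ and may take part in at most $\Delta_i\in\{1,2,\dots,\infty\}$ tests. Write
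$$p_i=1-q_i,\qquad w_i=-\ln q_i,\qquad m_i=u_iq_i .$$
For a set $P$, let $q_P=\prod_{i\in P}q_i$ and $w(P)=\sum_{i\in P}w_i$. Other sums over $P$ are written in the same way.

There are $K$ *types* of test. Type $k$ has a price $c_k>0$, a pool-size bound $G_k\in\mathbb N$ and a specificity $\sigma_k\in[\frac12,1]$. A *test* $t$ consists of a type $k$ and a nonempty pool of at most $G_k$ individuals. We also write $t$ for the pool, and $G_t,\sigma_t$ for the parameters of its type. A test containing an infected individual is positive. Any other test is negative with probability $\sigma_t$, as decided by an independent coin.

An *allocation* $T$ is a finite list of tests, possibly with repetitions, that respects the limits $\Delta_i$. It is *feasible* if its total price $c(T)$ is at most the budget $B$. We assume $c_{\max}=\max_k c_k\le B$. An individual is *cleared* if she belongs to a negative test. Let $F_i(T)$ be the probability that $i$ is not cleared, given that she is healthy. The *welfare* and the *loss* of $T$ are
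$$u(T)=\sum_i m_i\bigl(1-F_i(T)\bigr),\qquad L(T)=\sum_i m_iF_i(T)=m([n])-u(T).$$
Let $\mathrm{OPT}$ be the largest welfare of a feasible allocation. All input numbers are rational, and $|I|$ denotes the input length.

The *basic model* of Finster et al. has one type, with price and specificity $1$. Their overlapping problem has $\Delta_i=\infty$ for all $i$, and their non-overlapping problem has $\Delta_i=1$.

We use two facts throughout.

**Monotonicity.** Removing $j$ from a pool, or raising $q_j$, does not increase $F_i$ for any $i\ne j$. Tests whose pools become empty are discarded.

**Harris's inequality** (Harris, 1960). For events determined by finitely many independent Bernoulli variables, two decreasing events are nonnegatively correlated. An increasing event and a decreasing event are nonpositively correlated.

## 3 Attaining the product bound

Given that $i\in t$ is healthy, test $t$ is positive with probability
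$$x_{it}=1-\sigma_t\,q_{t\setminus\{i\}} .$$
For $\eta\ge0$, define
$$L_\eta(T)=\sum_i m_i\prod_{t\in T:\,i\in t}(x_{it}+\eta),$$
where an empty product equals $1$.

**Lemma 1.** *Every allocation satisfies $L(T)\ge L_0(T)$.*

*Proof.* Condition on $i$ being healthy. The events "$t$ is positive" are decreasing in the remaining health indicators and the coins. Repeated use of Harris's inequality gives $F_i(T)\ge\prod_{t\ni i}x_{it}$. ∎

Example 1 shows that this bound can be far from tight for a given allocation. The next theorem shows that another allocation nearly attains it.

**Definition 1.** An allocation is *$(D,\eta)$-regular* if every individual is in at most $D$ tests and every pool is a singleton or satisfies $q_t\ge\eta$.

**Theorem 1.** [Proof in Appendix A] *Let $D$ and $1/\eta$ be positive integers, and let a rational $b\ge0$ be part of the input. In deterministic time $\mathrm{poly}(|I|,D,1/\eta)$ one can compute an allocation $T$ and a number $\Lambda$ such that*
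$$c(T)\le b+O(KD^3\eta^{-14})\,c_{\max}\qquad\text{and}\qquad L(T)\le\Lambda\le\mathbb E\,L_\eta(S)$$
*for every random $(D,\eta)$-regular allocation $S$ with $\mathbb E\,c(S)\le b$.*

**Proof idea.** The allocation $T$ is a union of $D$ non-overlapping *layers*. A linear program chooses the risk profiles of the pools in each layer and assigns individuals to profiles. A vertex solution uses few profiles, so we can afford many spare pools for each. We then arrange the individuals in rows, in such a way that shifting a row preserves all bounds on size and risk. Finally, a potential function guides the choice of shifts so that repeated meetings have little effect.

The error $\eta$ appears inside each factor of $L_\eta$. The theorem therefore preserves even exponentially small failure probabilities, which Section 5 requires.

To apply Theorem 1, we must first remove pools that are almost always positive. From now on $1/\varepsilon\ge2$ is an integer. Call a pool *tame* if it is a singleton or satisfies $q_t\ge\varepsilon^2$.

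**Lemma 2.** [Proof in Appendix A.5] *For every allocation $T$ there is a random allocation $S$ with only tame pools such that $\mathbb E\,c(S)\le(1+\varepsilon)c(T)$ and $\mathbb E\,L_0(S)=L_0(T)$.*

## 4 Finding near-optimal test allocations

Let $\rho$ be the ratio of the largest price to the smallest. In the basic model, $K=\rho=1$.

**Theorem 2.** *A feasible allocation with welfare at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in deterministic time $2^{\mathrm{poly}(K,\rho,1/\varepsilon)}\,\mathrm{poly}(|I|)$. In particular, the overlapping and the non-overlapping problem both admit an EPTAS.*

This form of running time is essentially the best possible. Finster et al. (2022, Corollaries 1 and 2) show that in either regime, already for $G=3$, an inverse-polynomial $\varepsilon$ suffices to decide 3-Partition. A running time of $2^{(1/\varepsilon)^{o(1)}}\mathrm{poly}(|I|)$ would therefore give subexponential algorithms for all of NP, contradicting the Exponential Time Hypothesis.

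We treat large and small budgets separately.

### 4.1 Large budgets

Let $\mathrm{OPT}_0$ be the maximum of $m([n])-L_0(T)$ over feasible allocations. By Lemma 1, $\mathrm{OPT}_0\ge\mathrm{OPT}$.

**Theorem 3.** [Proof in Appendix B.1] *There is a polynomial $B_0$ such that, whenever $B\ge Kc_{\max}B_0(1/\varepsilon)$, a feasible allocation with welfare at least $(1-\varepsilon)\mathrm{OPT}_0$ can be computed in deterministic time $\mathrm{poly}(|I|,1/\varepsilon)$.*

In particular, the product bound is asymptotically exact as the budget grows, uniformly over all populations.

**Proof idea.** In a tame pool, each healthy member is cleared with probability at least $\varepsilon^2/2$, so nobody needs more than $O(\varepsilon^{-3})$ tests. Hence there is a near-optimal regular benchmark. We reserve an $\varepsilon$ fraction of the budget for the spare pools and apply Theorem 1.

### 4.2 Small budgets

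**Theorem 4.** [Proof in Appendix B.2] *Let $N=\lfloor B/\min_kc_k\rfloor$. A feasible allocation with welfare at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in deterministic time $2^{\mathrm{poly}(N,K,1/\varepsilon)}\,\mathrm{poly}(|I|)$.*

**Proof idea.** Here correlation cannot be removed, so we account for it directly. An individual's *pattern* is the set of tests containing her. There are $2^N$ patterns, but a sampling argument shows that $\mathrm{poly}(N/\varepsilon)$ of them suffice. Once we guess these patterns and the total risk carried by each, all clearance probabilities are approximately determined and the objective becomes linear.

*Proof of Theorem 2.* If the budget condition of Theorem 3 holds, apply that theorem. Otherwise $N\le K\rho B_0(1/\varepsilon)$, and we apply Theorem 4. ∎

## 5 Two-stage testing

Consider the basic model with $u_i=1$, no bound on pool size and no limit on overlap. If $T$ is the first stage and every uncleared individual is then tested alone, the expected number of tests is
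$$\mathrm{tests}(T)=|T|+p([n])+L(T).$$
Let $\mathrm{OPT}_2$ be its minimum over all $T$. Since $\mathrm{OPT}_2$ can be far smaller than $n$, a $1-\varepsilon$ approximation of welfare does not approximate it.

**Theorem 5.** [Proof in Appendix C] *In deterministic time $\mathrm{poly}(|I|,1/\varepsilon)$ one can compute a first stage $T$ with*
$$\mathrm{tests}(T)\le(1+\varepsilon)\mathrm{OPT}_2+\mathrm{poly}(\log n,1/\varepsilon).$$

As $\mathrm{OPT}_2\ge p([n])$, the additive term is negligible for fixed $\varepsilon$ whenever the expected number of infections exceeds a sufficiently large fixed power of $\log n$. No other assumption on the infection probabilities is needed.

**Proof idea.** The error $\eta$ in Theorem 1 is a small relative error unless some $x_{it}$ is tiny. In that case the other members of $t$ carry almost no risk. We collect all such members into a few pools and repeat these pools $\log n$ times in the benchmark, where repetitions count as independent.

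## 6 Discussion

Welfare-maximizing pooled testing can be solved to any fixed accuracy in polynomial time. Overlap makes exact evaluation #P-hard, but it does not change the approximability of the problem.

These are complexity results, and we have not optimized the polynomials. Our proof gives $B_0(1/\varepsilon)=O(\varepsilon^{-93})$, so it offers no useful guarantee at practical budgets. Determining the true rate at which $\mathrm{OPT}/\mathrm{OPT}_0$ tends to $1$ is a natural next step. We also leave open whether the dependence on $K$ and $\rho$ in Theorem 2, or the additive term in Theorem 5, can be removed. Finally, our model excludes correlated infections and false negatives. Including false negatives would require assigning a cost to releasing an infected individual.

# Appendix

## A Proofs for Section 3 (Attaining the product bound)

Sections A.1–A.4 prove Theorem 1.

### A.1 Rounded weights and classes of pools

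Let $M\ge20$ be an integer and $\gamma=1/M$. Put $\bar w_i=\min\{w_i,M\}$. Compute a rational number in $[\bar w_i,(1+\gamma)\bar w_i]$ and, if it exceeds $\gamma$, round it up to a multiple of $\gamma^2$. The result is the *weight* $a_i$, and
$$\bar w_i\le a_i\le(1+3\gamma)\bar w_i\le 2\bar w_i .$$
Call $i$ *heavy* if $a_i>\gamma$ and *light* otherwise. Every set $P$ satisfies
$$p(P)\le a(P),\qquad e^{-a(P)}-\gamma\le q_P\le e^{-a(P)}+2\gamma. \tag{1}$$
The first inequality holds because $p_i\le\bar w_i$. For the second, either $a(P)\ge w(P)$, or some member has $w_i>M$ and then $e^{-a(P)}\le e^{-M}\le\gamma$. For the third, with $w=w(P)$,
$$e^{-a(P)}\ge e^{-w}(1-3\gamma w)\ge q_P-3\gamma/e .$$

For the rest of the proof of Theorem 1, set $M=20/\eta$.

A *class* is a tuple $\kappa=(k,h,\alpha,\beta)$. Here $k$ is a type, $h$ is an integer with $0\le h\le\min\{G_k,2M^2\}$, and $\alpha,\beta\in[0,2M]$ are multiples of $\gamma^2$ and $\gamma$, respectively. A *heavy value* is a multiple of $\gamma^2$ in $(\gamma,2M]$. A *configuration* $f$ of $\kappa$ is a multiset of $h$ heavy values with sum $\alpha$, and $f(v)$ is the multiplicity of $v$. There are $O(KM^7)$ classes and $O(M^3)$ heavy values.

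Every test $t$ of a regular allocation has $\bar w(t)\le M$, and hence $a(t)\le2M$. We assign it a class and a configuration. Its type gives $k$, its heavy members give $h$, $\alpha$ and $f$, and $\beta$ is the weight of its light members rounded up to a multiple of $\gamma$. Thus $a(t)\le\alpha+\beta\le a(t)+\gamma$.

Individual $i$ is *eligible* for $\kappa$ if $a_i\le\alpha+\beta$. In that case put $\xi=1-\sigma_ke^{-(\alpha+\beta-a_i)}$ and compute an integer power $r_{i\kappa}$ of $1+\gamma$ with
$$\xi+2\gamma\le r_{i\kappa}\le(1+\gamma)^2(\xi+2\gamma).$$
Note that $2\gamma\le r_{i\kappa}\le2$. For $i\in t$ eligible for $\kappa$, we have
$$x_{it}\le r_{i\kappa}\quad\text{if $t$ has type $k$ and } a(t)\le\alpha+\beta+\gamma, \tag{2}$$
$$(1+\gamma)\,r_{i\kappa}\le x_{it}+\eta\quad\text{if $t$ has class }\kappa. \tag{3}$$
Indeed, $e^{-y}$ is 1-Lipschitz for $y\ge0$. So (1) gives $x_{it}\le\xi+2\gamma$ in the first case and $\xi\le x_{it}+3\gamma$ in the second. The latter implies $(1+\gamma)r_{i\kappa}\le(1+4\gamma)(x_{it}+5\gamma)\le x_{it}+10\gamma$.

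### A.2 The linear program

A *plan* for $i$ is a sequence $\pi=(\pi_1,\dots,\pi_D)$ with one entry per layer. Each entry is either blank or a class for which $i$ is eligible, and at most $\Delta_i$ entries are not blank. The loss of the plan is
$$\ell_{i\pi}=m_i\prod_{d:\ \pi_d\text{ not blank}}(1+\gamma)\,r_{i\pi_d}.$$

The variables are $y_{i\pi}\ge0$ and $z_{d\kappa f}\ge0$. The latter counts the pools of class $\kappa$ and configuration $f$ in layer $d$. Abbreviate $Y_{id\kappa}=\sum_{\pi:\pi_d=\kappa}y_{i\pi}$ and $Z_{d\kappa}=\sum_fz_{d\kappa f}$. Let $\Lambda$ be the minimum of $\sum_{i,\pi}\ell_{i\pi}y_{i\pi}$ subject to
$$\sum_\pi y_{i\pi}=1\quad\text{for all }i, \tag{4}$$
$$\sum_{i:\,a_i=v}Y_{id\kappa}\le\sum_ff(v)\,z_{d\kappa f}\quad\text{for all $d,\kappa$ and heavy values }v, \tag{5}$$
$$\sum_{i\text{ light}}Y_{id\kappa}\le(G_k-h)Z_{d\kappa},\qquad\sum_{i\text{ light}}a_iY_{id\kappa}\le\beta Z_{d\kappa}\quad\text{for all }d,\kappa, \tag{6}$$
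$$\sum_{d,\kappa}c_kZ_{d\kappa}\le b,\qquad\sum_{d,\kappa}Z_{d\kappa}\le nD. \tag{7}$$
The number of constraints in (5)–(7) is $R=O(KDM^{10})$.

**The value satisfies $\Lambda\le\mathbb E\,L_\eta(S)$.** Fix a realization of $S$. Each individual numbers her tests, draws a uniform $s\in\mathbb Z_D$, and enters the class of her $j$th test in layer $j+s$ modulo $D$. Let $y_{i\pi}$ be the distribution of the resulting plan. Let $z_{d\kappa f}$ be $1/D$ times the number of tests of $S$ with class $\kappa$ and configuration $f$.

Then $Y_{id\kappa}$ is $1/D$ times the number of tests of class $\kappa$ that contain $i$. Constraints (5) and (6) follow by summing over the tests of class $\kappa$. The left sides of (7) equal $c(S)$ and $|S|\le nD$. By (3), the objective is at most $L_\eta(S)$. Averaging over $S$ gives a feasible solution of value at most $\mathbb E\,L_\eta(S)$.

**The program can be solved in polynomial time.** It is feasible, since all plans may be blank, and it is bounded. It has polynomially many constraints, and its coefficients have polynomial length. For such a program, the ellipsoid method finds an optimal vertex in polynomial time, given a polynomial-time separation algorithm for the dual (Grötschel et al., 1988).

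Separation consists of two tasks. For each $i$, we minimize $\ell_{i\pi}$ plus a sum of given prices of the pairs $(d,\pi_d)$. This is a dynamic program whose state records the layer, the number of non-blank entries and the total exponent of $1+\gamma$. The exponent has absolute value $O(DM\log M)$. For each $(d,\kappa)$, we maximize a linear function of the configuration $f$. This is a dynamic program over the number of heavy values and their sum.

### A.3 Opening pools and forming rows

Take an optimal vertex. It has at most $n+R$ positive variables. Call $i$ *split* if at least two of the variables $y_{i\pi}$ are positive. By (4), the number of split individuals plus the number of positive $z$-variables is at most $R$.

Give each split individual the plan of least loss in her support, and carry it out with private singleton tests of the prescribed types. These tests are independent given that she is healthy. By (2), her loss is at most her contribution to $\Lambda$.

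Let $Q=20D^2M^4$. For each positive $z_{d\kappa f}$, open $\lceil z_{d\kappa f}\rceil+Q$ pools in layer $d$, of the type of $\kappa$. By (7) there are polynomially many pools. Their total price, including the singletons, is at most
$$b+R(Q+1)c_{\max}=b+O(KD^3\eta^{-14})\,c_{\max}.$$

Every unsplit individual has a single plan. For each $(d,\kappa)$, we divide the unsplit individuals with $\pi_d=\kappa$ into *rows*. Each row is *attached* to a set of at least $Q$ pools, and has no more members than it has pools.

- **Heavy individuals.** For each opened configuration $f$ and each of its $h$ entries $v$, create a row for individuals of weight $v$, attached to the pools opened for $f$. By (5), these rows have room for everyone.
- **Light individuals.** Suppose there are any, and let $N\ge Z_{d\kappa}$ be the number of pools opened for $(d,\kappa)$. By (6), $Z_{d\kappa}>0$, so $N\ge Q$. Sort the light individuals by decreasing weight and cut the list into rows of length $N$, the last possibly shorter. Attach each row to all $N$ pools. By (6), there are at most $G_k-h$ such rows.

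Number the members and the pools of each row. A *shift* $s$ of the row puts its $j$th member into pool $j+s$, modulo its number of pools.

Whatever the shifts, a pool receives at most one member from each row attached to it, so its size is at most $G_k$. Its heavy members weigh at most $\alpha$. Its member from the first light row weighs at most $\gamma$, and its member from any later light row weighs at most the average of the preceding row. By (6), its light members therefore weigh at most $\gamma+\beta$. Hence
$$a(t)\le\alpha+\beta+\gamma\le5M, \tag{8}$$
and (2) applies to every member. It remains to choose the shifts.

### A.4 Choosing the shifts

Let $I'$ be the set of unsplit individuals whose plan is not entirely blank. For $i\in I'$, let $\omega_i=m_i\prod_dr_{i\pi_d}$, with the product over non-blank entries. Then $(1+\gamma)\omega_i\le\ell_{i\pi}$.

Let $\mu_{ij}$ be the number of pools that $i$ and $j$ share. Define $g(0)=g(1)=0$ and $g(\mu)=M^\mu$ for $\mu\ge2$.

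**Lemma 3.** *For every choice of shifts and every $i\in I'$,*
$$m_iF_i(T)\le\omega_i\prod_{j\ne i}\bigl(1+p_j\,g(\mu_{ij})\bigr).$$

*Proof.* Let $A=\{j\neq i:\mu_{ij}\ge2\}$. Condition on $i$ being healthy and on the health of everyone in $A$. The tests of $i$ are now independent, because they depend on disjoint sets of remaining individuals and on distinct coins.

Consider the test $t$ of $i$ in layer $d$. If it has no infected member in $A$, it is positive with probability at most $x_{it}\le r_{i\pi_d}$. Otherwise it is positive with probability $1\le Mr_{i\pi_d}$. The number of tests of the second kind is at most the sum of $\mu_{ij}$ over infected $j\in A$. Averaging over the health of $A$ gives
$$m_iF_i(T)\le\omega_i\prod_{j\in A}\bigl(q_j+p_jM^{\mu_{ij}}\bigr),$$
which implies the claim. ∎

**Lemma 4.** *In deterministic polynomial time one can find shifts such that*
$$\sum_{i\in I'}\omega_i\prod_{j\ne i}\bigl(1+p_j\,g(\mu_{ij})\bigr)\le(1+\gamma)\sum_{i\in I'}\omega_i .$$

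*Proof.* We fix the layers in order. Let $\mu_{ij}^d$ be the number of pools that $i$ and $j$ share in the first $d$ layers. For $0\le d\le D$, define
$$g_d(0)=0,\qquad g_d(\mu)=\mathbb E\,g\bigl(\mu+\mathrm{Bin}(D-d,1/Q)\bigr)\quad(\mu\ge1).$$
Then $g_D=g$, each $g_d$ is nondecreasing, and for $\mu\ge1$,
$$g_{d-1}(\mu)=g_d(\mu)+\frac{g_d(\mu+1)-g_d(\mu)}{Q}. \tag{9}$$
Moreover,
$$g_d(1)\le M\bigl((1+M/Q)^D-1\bigr)\le\frac{2DM^2}{Q}=\frac1{10DM^2}. \tag{10}$$
Our potential is
$$\Phi_d=\sum_{i\in I'}\omega_i\prod_{j\ne i}\bigl(1+p_j\,g_d(\mu_{ij}^d)\bigr).$$
We have $\Phi_0=\sum_i\omega_i$, and $\Phi_D$ is the quantity to be bounded.

Suppose the first $d-1$ layers are fixed. Choose the shifts of layer $d$ independently and uniformly at random. Fix $i\in I'$ and split the product in her term into two parts.

*Individuals $j$ with $\mu_{ij}^{d-1}=0$.* The factor of $j$ is $1$ unless $j$ joins the pool of $i$ in layer $d$. By (1), (8) and (10), these factors always multiply to at most
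$$\exp\bigl(5Mg_d(1)\bigr)\le e^{\gamma/(2D)}.$$

*Individuals $j$ with $\mu=\mu_{ij}^{d-1}\ge1$.* Write the factor of $j$ as $A_j(1+b_jX_j)$. Here $A_j=1+p_jg_d(\mu)$, $b_j\ge0$, and $X_j$ indicates that $j$ meets $i$ in layer $d$. By (9),
$$A_j(1+b_j/Q)=1+p_j\,g_{d-1}(\mu).$$
If $i$ is absent from layer $d$, every $X_j$ is zero. Otherwise condition on the shift of her row. No other member of that row meets her. The other rows are independent. Each sends at most one member to her pool, and sends any given member with probability at most $1/Q$. In both cases,
$$\mathbb E\prod_j(1+b_jX_j)\le\prod_{\text{rows}}\Bigl(1+\sum_{j\in\text{row}}\frac{b_j}{Q}\Bigr)\le\prod_j\Bigl(1+\frac{b_j}Q\Bigr).$$

Combining the two parts and summing over $i$ gives $\mathbb E\,\Phi_d\le e^{\gamma/(2D)}\Phi_{d-1}$.

Now fix the shifts one at a time, each time minimizing the conditional expectation of $\Phi_d$. These expectations can be computed exactly in polynomial time: given the shift of the row of $i$, her term is a product over rows, and each factor depends on a single shift. We obtain $\Phi_d\le e^{\gamma/(2D)}\Phi_{d-1}$ for every $d$. Hence $\Phi_D\le e^{\gamma/2}\Phi_0\le(1+\gamma)\Phi_0$. ∎

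*Proof of Theorem 1.* By Lemmas 3 and 4, the total loss of $I'$ is at most $(1+\gamma)\sum_{i\in I'}\omega_i$, which is at most its contribution to $\Lambda$. Split individuals were handled in A.3. Everyone else is untested and contributes $m_i$ to both $L(T)$ and $\Lambda$. Thus $L(T)\le\Lambda$. The bounds on $\Lambda$ and $c(T)$ were proved in A.2 and A.3. ∎

### A.5 Proof of Lemma 2

Partition each pool $t$ into as few tame parts $P_1,\dots,P_r$ as possible. Independently for each part $P$, include a test on $P$, of the same type as $t$, with probability $q_{t\setminus P}$. The resulting list $S$ respects all pool-size bounds and limits.

For $i\in P$, the expected factor that replaces $x_{it}$ in $L_0$ is
$$1-q_{t\setminus P}\,\sigma_t\,q_{P\setminus\{i\}}=x_{it}.$$
Independence across the original tests gives $\mathbb E\,L_0(S)=L_0(T)$.

It remains to show that $\sum_jq_{t\setminus P_j}\le1+\varepsilon$. For $r=1$ the sum is $1$. For $r\ge2$, minimality gives $q_{P_j}q_{P_{j'}}<\varepsilon^2$ for all $j\ne j'$. If $r=2$, one of the two terms is therefore below $\varepsilon$. If $r\ge3$, multiplying these inequalities over all pairs of parts other than $P_j$ gives $q_{t\setminus P_j}<\varepsilon^{r-1}$. The sum is then at most $r\varepsilon^{r-1}\le1$. ∎

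## B Proofs for Section 4 (Finding near-optimal test allocations)

In this appendix and the next, we prove guarantees with error $O(\varepsilon)$. Dividing $\varepsilon$ by a constant gives the stated results.

### B.1 Proof of Theorem 3

Define the *score* of $i$ in an allocation as $1-\prod_{t\ni i}x_{it}$. Apply Lemma 2 to an allocation attaining $\mathrm{OPT}_0$. Keep the result with probability $(1-\varepsilon)/(1+\varepsilon)$, and otherwise take the empty allocation. The expected price is at most $(1-\varepsilon)B$. The expected sum of the scores, weighted by $m_i$, is at least $(1-2\varepsilon)\mathrm{OPT}_0$.

Set $D=2\varepsilon^{-3}$ and $\eta=\varepsilon^6/8$. Remove every individual who is in more than $D$ tests from all but $D$ of them, and call the result $S$. Subsets of tame pools are tame, so $S$ is $(D,\eta)$-regular.

In a tame pool, $x_{it}\le1-\varepsilon^2/2$. Anyone who was removed from a test therefore still has score at least $1-(1-\varepsilon^2/2)^D\ge1-\varepsilon$. No other score decreases. So every score retains a $1-\varepsilon$ fraction of its value.

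Every tested individual has score at least $\varepsilon^2/2$, while
$$\prod_{t\ni i}(x_{it}+\eta)-\prod_{t\ni i}x_{it}\le(1+\eta)^D-1\le2D\eta=\varepsilon^3/2 .$$
For untested individuals both products equal $1$. Passing from $L_0$ to $L_\eta$ thus costs at most a further $\varepsilon$ fraction of each score, and
$$m([n])-\mathbb E\,L_\eta(S)\ge(1-4\varepsilon)\mathrm{OPT}_0 .$$

Apply Theorem 1 with $b=(1-\varepsilon)B$. Its output has welfare at least $(1-4\varepsilon)\mathrm{OPT}_0$ and price at most $(1-\varepsilon)B+O(K\varepsilon^{-93})c_{\max}$. It is feasible once $B\ge Kc_{\max}B_0(1/\varepsilon)$ for a suitable polynomial $B_0$, since the additional price is then at most $\varepsilon B$. ∎

The same argument works with $D=\lceil2\varepsilon^{-2}\ln(1/\varepsilon)\rceil$ and $\eta=\varepsilon^3/(4D)$. This choice gives the bound on $B_0$ quoted in Section 6.

### B.2 Proof of Theorem 4

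Every feasible allocation has at most $N$ tests. We may assume $\mathrm{OPT}>0$.

**Lemma 5.** *There is an optimal allocation $T^*$ in which every pool $t$ has a member $j_t$ with $w(t\setminus\{j_t\})\le\ln4$. Moreover, $m(t)\le10\,\mathrm{OPT}$ for every pool $t$ of $T^*$.*

*Proof.* Among optimal allocations, take one that minimizes $\sum_t|t|$. Let $j_t$ maximize $w_j$ over $t$, and suppose that $w(t\setminus\{j_t\})>\ln4$. Divide $t$ into sets $A$ and $A'$ by adding each member in turn to the set with the smaller $w$. Then $|w(A)-w(A')|\le w_{j_t}$. Both $w(A)$ and $w(A')$ therefore exceed $\ln2$, so both sets are nonempty and $q_A+q_{A'}<1$.

For $P\subseteq t$, let $X_P$ be the welfare that a test on $P$, of the type of $t$, adds to the remaining tests. Take $i\in A$ and condition on all of $A$ being healthy. The event that all of $A'$ is healthy is increasing, and the event that no remaining test clears $i$ is decreasing. By Harris's inequality, the members of $A$ contribute at most $q_{A'}X_A$ to $X_t$. By symmetry,
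$$X_t\le q_{A'}X_A+q_AX_{A'}\le\max\{X_A,X_{A'}\}.$$
Replacing $t$ by the better of $A$ and $A'$ contradicts minimality.

For the second claim, a single test on $t\setminus\{j_t\}$ has welfare at least $m(t\setminus\{j_t\})/8$, and a single test on $\{j_t\}$ has welfare at least $m_{j_t}/2$. Neither exceeds $\mathrm{OPT}$. ∎

**Lemma 6.** *There is a feasible allocation with welfare at least $(1-\varepsilon)\mathrm{OPT}$ that tests only individuals tested by $T^*$ and has at most $H=\mathrm{poly}(N/\varepsilon)$ distinct nonempty patterns.*

*Proof.* Scale utilities so that $\mathrm{OPT}=1$, and ignore individuals not tested by $T^*$. By Lemma 5, the remaining $m_i$ sum to at most $10N$. Let $s_i$ be the pattern of $i$ in $T^*$, and let $G(i)$ be the smallest pool-size bound among her tests. Let $\delta$ be a sufficiently small constant multiple of $\varepsilon^2/N^5$.

For each $i$ other than the individuals $j_t$, define her *mass*
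$$\nu_i=m_i+w_i+1/G(i).$$
Charging $i$ to a test that attains $G(i)$ shows that the total mass is at most $N(10+\ln4+1)\le13N$. Call $i$ *exceptional* if she is some $j_t$ or if $\nu_i>\delta$, and *ordinary* otherwise. There are $O(N/\delta)$ exceptional individuals.

*Construction.* Divide the ordinary individuals into *groups* according to the values of
$$G(i),\qquad|s_i|,\qquad\lfloor m_i/(\delta\nu_i)\rfloor,\qquad\lfloor w_i/(\delta\nu_i)\rfloor .$$
There are $O(N^2/\delta^2)$ groups. Cut each group into *bundles* of mass at most $2\delta$, all but one of which have mass at least $\delta$.

Exceptional individuals keep their patterns. Each bundle independently draws a member $j$ of its group $\Gamma$, with probability $\nu_j/\nu(\Gamma)$, and all its members adopt the pattern $s_j$. This respects the limits $\Delta_i$, because $|s_i|$ is constant on a group. It uses $O(N^2/\delta^2)$ patterns. It may violate the pool-size bounds, which we repair at the end.

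*Welfare.* For this step only, round $m_i/\nu_i$ and $w_i/\nu_i$ down to multiples of $\delta$ for all ordinary $i$, keeping $\nu_i$ fixed. Within each group, $m_i$ and $w_i$ are now proportional to $\nu_i$. The $m_i$ change by at most $13N\delta$ in total, and so do the $q_i$. By coupling, each $F_i$ changes by at most $13N\delta$. Hence the welfare of any assignment of patterns changes by $O(N^2\delta)$.

Represent infection by giving each ordinary $i$ an independent $\mathrm{Poisson}(w_i)$ number of *hits*. She is infected if she has at least one. Each hit carries her pattern and *spoils* the tests in it. In $T^*$, the numbers of hits carrying the various patterns $s$ are independent Poisson variables, with means $\sum_{j\text{ ordinary}:\,s_j=s}w_j$.

In the new assignment, all hits on a bundle carry the same random pattern. Suppose that every hit on a bundle after the first drew a fresh pattern from the same distribution. This could only enlarge the set of spoiled tests. The numbers of hits would then be independent Poisson variables with means
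$$\sum_\Gamma\frac{w(\Gamma)}{\nu(\Gamma)}\sum_{j\in\Gamma:\,s_j=s}\nu_j=\sum_{j\text{ ordinary}:\,s_j=s}w_j ,$$
exactly as in $T^*$. So the set of tests spoiled by any fixed collection of bundles is stochastically dominated by the set spoiled by all ordinary individuals in $T^*$.

The coins and the health of exceptional individuals are independent of these sets. It follows that $\mathbb EF_i\le F_i(T^*)$ for every exceptional $i$.

Next, consider a healthy ordinary $i$ whose bundle has drawn $j$. The rest of her bundle is healthy with probability at least $e^{-2\delta}$. Given this, apply the domination to the other bundles. It shows that she is cleared with at least the probability that some test in $s_j$ is negative under $T^*$. That probability is $q_j(1-F_j(T^*))\ge e^{-\delta}(1-F_j(T^*))$. The expected welfare of her group $\Gamma$ is therefore at least
$$e^{-3\delta}\,\frac{m(\Gamma)}{\nu(\Gamma)}\sum_{j\in\Gamma}\nu_j\bigl(1-F_j(T^*)\bigr)=e^{-3\delta}\sum_{j\in\Gamma}m_j\bigl(1-F_j(T^*)\bigr).$$
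Undoing the rounding, the expected welfare is at least $1-O(N^2\delta)$.

*Pool sizes.* Fix a test with old pool $t$ and new pool $t'$. Only groups that meet $t$ can contribute to $t'$. Let $\Gamma$ be such a group. Its common value $G(\Gamma)$ of $G(i)$ is at most $G_t$. The quantity
$$\frac1{G(\Gamma)\nu_i}=1-\frac{m_i}{\nu_i}-\frac{w_i}{\nu_i}$$
varies by at most $2\delta$ over $\Gamma$. Since $|\Gamma|/\nu(\Gamma)$ is a weighted average of the numbers $1/\nu_i$, it is at most $1/\nu_j+2\delta G_t$ for every $j\in\Gamma$. Hence
$$\mathbb E|\Gamma\cap t'|=\frac{|\Gamma|}{\nu(\Gamma)}\sum_{j\in\Gamma\cap t}\nu_j\le|\Gamma\cap t|+2\delta G_t\,\nu(\Gamma).$$
Summing over groups and exceptional individuals gives $\mathbb E|t'|/G_t\le1+26N\delta$.

The bundles contribute to $|t'|/G_t$ independently, each by at most its mass. So the variance of $|t'|/G_t$ is at most $2\delta\cdot13N$. The *overflow* $\max\{0,|t'|/G_t-1\}$ therefore has expectation $O(\sqrt{N\delta})$.

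In each overfull pool, mark the $|t'|-G_t$ members with the smallest $m_i$. Their $m_i$ sum to at most $10N$ times the overflow. Remove all marked individuals from all tests. The result is feasible, and by monotonicity no unmarked individual is harmed. Its expected welfare is at least
$$1-O(N^2\delta)-O\bigl(N^2\sqrt{N\delta}\bigr)\ge1-\varepsilon,$$
so some outcome has the required properties. ∎

*Proof of Theorem 4.* We have $\frac12\max_im_i\le\mathrm{OPT}\le n\max_im_i$. By trying $O(\log n)$ values, we may assume that we know $U$ with $U\le\mathrm{OPT}\le2U$. In particular, $m_i\le4U$ for all $i$.

*A target allocation.* Call $i$ *valuable* if $m_i>\varepsilon U/(H+N)$. Sort the valuable individuals into $\mathrm{poly}(N/\varepsilon)$ *buckets* according to $\min\{\Delta_i,N\}$ and $\lfloor\log_{1+\varepsilon}(m_i/U)\rfloor$. By Lemma 5, the allocation of Lemma 6 tests at most $E=20N(H+N)/\varepsilon$ valuable individuals.

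In each bucket, give the pattern of the $r$th healthiest tested member to the $r$th healthiest member, simultaneously for all $r$, and leave the other members untested. No pattern passes to a less healthy individual, and its value $m_i$ changes by a factor of at most $1+\varepsilon$. Call the result $T^\circ$, and let $V$ be the set it tests. By monotonicity and Lemma 5, for every $M>0$,
$$u(T^\circ)\ge(1-2\varepsilon)\mathrm{OPT},\qquad m(V)\le40NU,\qquad\sum_{i\in V}\min\{w_i,M\}\le N(M+2).$$

*Enumeration.* Use the weights $a_i$ of A.1, now with $M=200HN/\varepsilon$ and $\gamma=1/M$. The *cell* of a pattern is the set of individuals who have that pattern. We guess the following features of $T^\circ$:

- the types of its tests, which must have total price at most $B$;
- its at most $H$ nonempty patterns;
- the patterns of the $E$ healthiest members of each bucket, all other valuable individuals being untested;
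- for each nonempty pattern $s$, the weight of its cell rounded up to a multiple $W_s$ of $\gamma$.

Since $W_s\le2N(M+2)$, there are $2^{\mathrm{poly}(N,K,1/\varepsilon)}$ guesses.

*Linearization.* A guessed nonempty pattern $s$ is *allowed* for $i$ if $|s|\le\Delta_i$ and $a_i\le W_s$. If $i$ has pattern $s$, then $1-F_i$ is a function of the probabilities that each cell, with $i$ excluded, is entirely healthy. This function is nondecreasing and 1-Lipschitz in each of its at most $H$ arguments. Let $\psi_{is}$ be its value when the argument for $s$ is $e^{-(W_s-a_i)}$ and the argument for each other $s'$ is $e^{-W_{s'}}$.

By (1), any assignment whose cells weigh at most their bounds $W_{s'}$ satisfies
$$1-F_i\ge\psi_{is}-H\gamma$$
for each $i$ with pattern $s$. Under the correct guess, $T^\circ$ also satisfies $1-F_i\le\psi_{is}+3H\gamma$. By summing over the at most $2^H$ health states of the cells, compute a rational number
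$$v_{is}\in[\psi_{is}-2H\gamma,\ \psi_{is}-H\gamma].$$
The empty pattern is always allowed, with $v_{i\emptyset}=0$.

Now solve the linear program that fractionally assigns each individual to allowed patterns and maximizes $\sum_{i,s}m_iv_{is}y_{is}$. Valuable individuals are fixed as guessed. The other constraints are the at most $H$ bounds on cell weights and the at most $N$ pool-size bounds. Infeasible guesses are discarded.

Every integral solution is a feasible allocation whose welfare is at least its objective value. Under the correct guess, $T^\circ$ is a solution with value at least
$$u(T^\circ)-5H\gamma\cdot40NU=u(T^\circ)-\varepsilon U .$$

An optimal vertex has at most $H+N$ fractionally assigned individuals, none of them valuable. Leaving them untested preserves all constraints and lowers the objective by at most $\varepsilon U$. Over all guesses, return the integral solution with the largest objective value. Its welfare is at least $(1-4\varepsilon)\mathrm{OPT}$. ∎

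## C Proof for Section 5 (Two-stage testing)

*Proof of Theorem 5.* Assume $n\ge2$ and set
$$\lambda=\lceil\log_2n\rceil,\qquad D_0=\frac{\lambda}{\varepsilon^2},\qquad D=D_0+\lambda,\qquad\theta=\frac{\varepsilon}{16\lambda},\qquad\eta=\frac{\varepsilon\theta}{2D_0}.$$
Let $T^*$ be an optimal first stage. Since the empty first stage uses $n$ tests in total, $|T^*|\le n$. Apply Lemma 2 to $T^*$ to obtain $S$. We turn each realization of $S$ into a regular allocation $S'$.

First, remove every individual who is in more than $D_0$ tests from all but $D_0$ of them. Specificity is now $1$, so tame pools have $x_{it}\le1-\varepsilon^2$. Since $(1-\varepsilon^2)^{D_0}\le1/n$ and $m_i\le1$, this increases $L_0$ by at most $1$.

Next, delete every test $t$ that has a member $j$ with $x_{jt}<\theta$. Choose one such member as the *anchor* of $t$. Then
$$w(t\setminus\{j\})\le-\ln(1-\theta)\le2\theta\le\tfrac18 .$$
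Let $A$ be the union of the sets $t\setminus\{j\}$ over all deleted tests. We have $w(A)\le2\theta|S|$, and each member of $A$ has $w_i\le\frac18$. So $A$ can be partitioned into at most $16\theta|S|+1$ pools, each with $w\le\frac14$. Add $\lambda$ copies of each of these pools. This adds at most $\varepsilon|S|+\lambda$ tests, and the result $S'$ is $(D,\eta)$-regular.

Every factor $x_{it}+\eta$ in $L_\eta(S')$ is at most $1$, and in the added pools it is at most $\frac12$. We bound the terms of $L_\eta(S')$ in three cases.

- A member of $A$ contributes at most $2^{-\lambda}\le1/n$.
- An anchor contributes at most $1$, which is offset by the deletion of her test.
- Any other individual was in no deleted test, so all her $x_{it}$ are at least $\theta$. Adding $\eta$ to each of them multiplies her term by at most $(1+\eta/\theta)^{D_0}\le1+\varepsilon$.

Together these give
$$|S'|+L_\eta(S')\le(1+\varepsilon)\bigl(|S|+L_0(S)\bigr)+\lambda+3 .$$
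Taking expectations and using Lemmas 1 and 2,
$$\mathbb E|S'|+\mathbb E\,L_\eta(S')\le(1+\varepsilon)^2\bigl(|T^*|+L(T^*)\bigr)+\lambda+3 .$$
Also, $\mathbb E|S'|\le(1+\varepsilon)^2n+\lambda\le4n$.

Run the algorithm of Theorem 1 for each $b\in\{0,1,\dots,4n\}$, and return the output that minimizes $|T|+\Lambda$. Comparing with the run for $b=\lceil\mathbb E|S'|\rceil$ gives
$$\mathrm{tests}(T)\le|T|+\Lambda+p([n])\le(1+\varepsilon)^2\,\mathrm{OPT}_2+\lambda+4+O(D^3\eta^{-14}).$$
Both $D$ and $1/\eta$ are polynomial in $\log n$ and $1/\varepsilon$, which completes the proof. ∎
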